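# A short computation of the first $E_\infty$ obstruction group of $BP$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson determined the group $\operatorname{Ext}^3_{E(n)R}(QH_*BP,\Omega\mathbb F_2)$ by a sequence of Bockstein spectral sequences. We give a direct proof, uniform in $n$, consisting of two short lemmas. The first shows that, apart from one class, all cocycles involve only odd operations. The second computes the cohomology of the odd part by pairing off basis elements.

## 1. Introduction

We work over $\mathbb F=\mathbb F_2$. Fix $n\ge0$ and put $m_i=2^{i+1}-1$. A binomial coefficient $\binom uv$ is zero unless $0\le v\le u$.

An *$E(n)R$-module* is a $\mathbb Z$-graded vector space with Dyer–Lashof operations $Q^s$ of degree $s\in\mathbb Z$ and Milnor primitives $M_i$ of degree $-m_i$, for $0\le i\le n$. These satisfy $Q^sx=0$ for $s\le|x|$, and

$$
\begin{aligned}
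Q^rQ^s&=\sum_i\binom{i-s-1}{2i-r}Q^{r+s-i}Q^i\qquad(r>2s),\\
M_iQ^s&=(s+1)Q^{s-m_i}+\sum_{j<i}Q^{s-m_i+m_j}M_j,\\
M_iM_j&=M_jM_i,\qquad M_i^2=0 .
\end{aligned}\tag{1}
$$

We have $H_*BP=\mathbb F[\zeta_1^2,\zeta_2^2,\dots]$, where the $\zeta_k$ are the conjugate Milnor generators. Its module of indecomposables $N=QH_*BP$ has basis $x_k=[\zeta_k^2]$, of degree $m_k-1$, for $k\ge1$. Steinberger proved that $Q^{2^k-2^j}\zeta_j=\zeta_k$ for $1\le j<k$ [BMMS, III.2.2]. Squaring gives

$$Q^{m_k-m_j}x_j=x_k\qquad(j<k).$$

All other operations on $N$ vanish for degree reasons or by instability. Let $\Omega^t\mathbb F$ denote $\mathbb F$ in degree $-t$, with all operations zero.

Write $v_i$, $R^a$, $y_k$ for the Koszul duals of $M_i$, $Q^{a-1}$, $x_k$.

**Theorem** (Lawson [L1, Theorem 8.1]). *The group $\operatorname{Ext}^3_{E(n)R}(QH_*BP,\Omega\mathbb F)$ has a basis consisting of $v_0^3y_1$ and the classes*

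$$v_iR^aR^by_1,\qquad 3\le i\le n,\quad a,b\text{ odd},\quad b\ge7,\quad a>2b,\quad a+b=2^{i+1}-2 .$$

The first classes in this family are $v_4R^{23}R^7y_1$ and $v_4R^{21}R^9y_1$. The second led Lawson to his proof that $BP$ is not an $E_\infty$ ring [L2].

**Previous work.** To my knowledge, the only earlier proof is the one in [L1, §§7, 9–14]. It starts from a Koszul complex due to Senger, which builds on Priddy [P] and Miller [M] and is quoted in [L1] without proof. It computes Ext successively for $n=-1,0,1,2$, and then shows that the remaining Bockstein spectral sequences degenerate in a range. It must track hidden extensions, higher differentials, and infinite families of exceptional monomials such as $R^9R^4y_1,\ R^{17}R^8R^4y_1,\dots$. It also yields many other Ext groups, which we do not compute.

**What is new.** Section 3 replaces that calculation. It uses no spectral sequence and no induction on $n$, and the only property of the Adem coefficients it needs is that $\binom{\text{even}}{\text{odd}}$ is even. The new step is to remove the even operations first (Lemma 2). We then order monomials by the index of $y_k$, as Lawson does for $n=-1$. On odd monomials the leading terms are already admissible, so no exceptional families arise (Lemma 3).

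Appendix A constructs the Koszul complex by Priddy's method, so that no result of [L1] and no unpublished result is assumed.

**The coefficient module.** Lawson's calculation uses the zero action on $\Omega\mathbb F$, as we do. He also asserts [L1, Theorem 6.2] that the answer is unchanged when $Q^0$ acts as the identity, which is the action arising in the obstruction theory. Appendix B shows that, for this group, the assertion is true for $n\le4$ and false for $n\ge5$. That appendix is not needed for the Theorem, and it does not affect the main result of [L2].

## 2. The Koszul complex

Consider words in the letters $v_0,\dots,v_n$ and $R^a$, followed by one $y_k$. Call a word *legal* if, in the corresponding string of operations on $x_k$, every $Q^s$ is applied in a degree less than $s$. Illegal words are omitted from all formulas.

Take the span of the legal words, modulo the following relations applied anywhere in a legal word:

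$$
\begin{gathered}
v_iv_j=v_jv_i,\qquad R^av_i=\sum_{i<j\le n}v_jR^{a+m_j-m_i},\\
R^aR^b=\sum_c\binom{b-1-c}{a-2c}R^{a+b-c}R^c\qquad(a<2b).
\end{gathered}\tag{2}
$$

Define $d$ by the Leibniz rule and

$$
dv_i=0,\qquad dR^a=(a+1)\sum_{i=0}^nv_iR^{a+m_i},\qquad dy_k=\sum_{1\le j<k}R^{m_k-m_j+1}y_j. \tag{3}
$$

Our indexing is the one used in the computations of [L1, §§11–13].

**Proposition 1.** *This is a cochain complex with a basis of admissible monomials*

$$v_{i_1}\cdots v_{i_p}R^{a_1}\cdots R^{a_w}y_k,\qquad i_1\le\dots\le i_p,\quad a_j\ge2a_{j+1},\quad a_w\ge2^{k+1},$$

*where $p,w\ge0$. Such a monomial has cohomological degree $p+w$ and internal degree*

$$t=\sum_j m_{i_j}-\sum_j(a_j-1)-(m_k-1).$$

*The part of internal degree $t$ computes $\operatorname{Ext}^*_{E(n)R}(N,\Omega^t\mathbb F)$.*

The proof is in Appendix A. We call $w$ the *weight*. The relations (2) preserve both the weight and the index $k$.

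## 3. Proof of the Theorem

Let $C$ be the part of internal degree $1$. Its monomials are those satisfying

$$m_{i_1}+\dots+m_{i_p}=(a_1-1)+\dots+(a_w-1)+m_k. \tag{4}$$

In particular $p\ge1$. Since every $m_i$ is odd, $p$ plus the number of even exponents $a_j$ is odd.

Let $P\subset C$ be spanned by the admissible monomials with $p=1$ and all $a_j$ odd. The parity rule gives $C^2=P^2$. It also shows that the monomials of $C^3$ outside $P$ have one of the forms

$$
v_0v_{k-1}^2y_k,\qquad v_iv_jR^ay_k\ \ (a\text{ even}),\qquad v_iR^aR^by_k\ \ (a,b\text{ even}). \tag{5}
$$

For the first form, note that when $p=3$, equation (4) reads $2^{i_1}+2^{i_2}+2^{i_3}=2^k+1$. This forces $i_1=0$ and $i_2=i_3=k-1$.

**Lemma 2.** *A cocycle $z\in C^3$ in which $v_0^3y_1$ does not occur lies in $P$.*

*Proof.* For $f\in\mathbb F[v_0,\dots,v_n,T]$, let $f(R)$ be the result of replacing each $T^a$ by $R^a$, with the $v_i$ written on the left. Write

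$$z=\sum_{k=2}^{n+1}c_k\,v_0v_{k-1}^2y_k+\sum_jf_j(R)\,y_j+z_2,$$

where $c_k\in\mathbb F$, each $f_j$ involves only even powers of $T$, and $z_2$ has weight two. Put $g=\sum_{i=0}^nv_iT^{m_i}$. By (3), the vanishing of the weight-one part of $dz$ says that, for every $j$,

$$g\,f_j=v_0\sum_{k>j}c_k\,v_{k-1}^2\,T^{m_k-m_j+1}. \tag{6}$$

We claim that all $c_k$ vanish. For $n=0$ there are none. For $n\ge1$, take $j=1$. Setting $v_0=0$ does not kill $g$, so $v_0$ divides $f_1$. If $f_1\ne0$, the left side then has degree at least two in $v_0$, while the right side has degree at most one. Hence $f_1=0$ and all $c_k$ vanish. Now (6) gives $f_j=0$ for every $j$.

Thus $z$ is a sum of admissible monomials $v_iR^aR^by_k$, and $i\ge1$ in each by (4). Moving an $R$ past a $v$ raises the index of that $v$, so it never produces $v_0$. The part of $d(v_iR^aR^by_k)$ involving $v_0$ is therefore

$$(a+1)\,v_0v_iR^{a+1}R^by_k .$$

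For even $a$ these are distinct admissible monomials. Since $dz=0$, no monomial with $a$ even occurs in $z$. By (5), $z\in P$. ∎

**Lemma 3.** *$P$ is a subcomplex of $C$. Its cohomology has a basis consisting of the monomials of $P$ that end in $y_1$ but not in $R^5y_1$.*

*Proof.* Let $v_iWy_k$ be a monomial of $P$, so that $W$ is a word in odd $R$'s. By (3),

$$d(v_iWy_k)=\sum_{j<k}v_iWR^{m_k-m_j+1}y_j. \tag{7}$$

All exponents here are odd. They remain odd when the words are made admissible, because $\binom{b-1-c}{a-2c}$ is even when $a,b$ are odd and $c$ is even. So $P$ is a subcomplex.

The least odd exponent allowed next to $y_k$ is $2^{k+1}+1$. Call a monomial of $P$ *low* if it ends in $R^{2^{k+1}+1}y_k$ for some $k$, and *high* otherwise. The assignment

$$u=v_iWy_k\ \longmapsto\ u'=v_iWR^{2^k+1}y_{k-1}$$

is a bijection from the high monomials with $k\ge2$ to the low monomials. Indeed, on both sides the condition on the admissible odd word $W$ is that it be empty or have last exponent at least $2^{k+1}+3$.

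By (7), $du$ is $u'$ plus monomials ending in $y_j$ with $j<k-1$. Replacing each $u'$ by $du$ is therefore a triangular change of basis. In the new basis, $P$ is the direct sum of the acyclic complexes $\mathbb Fu\to\mathbb F\,du$ and the span of the high monomials ending in $y_1$. The latter are cocycles by (7). ∎

*Proof of the Theorem.* The monomial $v_0^3y_1$ is a cocycle. Lemma 2 and the equality $C^2=P^2$ give

$$H^3(C)=\mathbb F\{v_0^3y_1\}\oplus H^3(P).$$

By Lemma 3, $H^3(P)$ has as a basis the admissible monomials $v_iR^aR^by_1$ that satisfy (4) and have $a,b$ odd and $b\ne5$. For such $a$ and $b$, admissibility means $b\ge7$ and $a>2b$. Equation (4) means $a+b=2^{i+1}-2$. Since $a+b\ge22$, the condition $i\ge3$ is automatic. ∎

## Appendix A. Proof of Proposition 1

We apply Priddy's argument [P] to a quiver, in which instability is simply the absence of certain arrows.

**A basis of operations.** Take one vertex for each integer $e$, arrows $M_i\colon e\to e-m_i$, and arrows $Q^s\colon e\to e+s$ for $s>e$. Write paths as composites of operators. An arrow $e\to e'$ satisfies $e'\ge\min(2e,e-m_n)$, so there are finitely many paths with given length and endpoints.

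Let $\Gamma$ be the linear path category modulo (1), with non-paths read as zero. Its modules are the $E(n)R$-modules.

Call an adjacent pair of arrows *bad* if it is $Q^rQ^s$ with $r>2s$, or $M_iQ^s$, or $M_iM_j$ with $i\le j$. Call the other pairs *good*, and call a path good if all its pairs are good. Order the letters by

$$\cdots<Q^s<Q^{s+1}<\cdots<M_n<\dots<M_0 ,$$

and order paths by length, then lexicographically from the left. The relations (1) rewrite each bad pair as a sum of smaller good paths. Hence the good paths span $\Gamma$.

They are also independent. A good path from $e$ has the form $Q^IM_J$, where $M_J$ is a product of distinct primitives. Choose a suspension $X$ of $H\mathbb F$ and a class $x\in H_eX$ with $M_0\cdots M_nx\ne0$. Then the classes $M_Jx$ are independent. By [BMMS, IX.2], the homology of the free $E_\infty$ ring $\mathbb PX$ is polynomial on the classes

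$$Q^{s_1}\cdots Q^{s_w}u,\qquad s_j\le2s_{j+1},\quad s_1>s_2+\dots+s_w+|u|,$$

where $w\ge0$ and $u$ runs through a basis of $H_*X$. So the classes $Q^IM_Jx$ are independent in the $E(n)R$-module $QH_*\mathbb PX$.

For completeness, the middle relation of (1) holds in this module by the Nishida relation for the right coaction $\psi$ [B, Theorem 4.1]:

$$\sum_s\psi(Q^sx)\,T^s=\sum_sQ^s(\psi x)\Big(T+\sum_{k\ge1}\zeta_kT^{2^k}\Big)^s .$$

Modulo decomposables of the dual Steenrod algebra, $\psi x=x\otimes1+\sum_iM_ix\otimes\zeta_{i+1}$, and the last factor is $T^s+s\sum_i\zeta_{i+1}T^{s+m_i}$. Expand using the Cartan formula and Steinberger's formula. The coefficient of $\zeta_{i+1}T^s$ is the required relation.

**A small resolution.** Let $\bar\Gamma$ be spanned by the paths of positive length. Let $B_s=\bar\Gamma^{\otimes s}$ be the reduced bar complex, with differential $\partial$. All tensor products match endpoints. The two-sided bar complex $\Gamma\otimes B\otimes N$ is a projective resolution of $N$.

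A basis of $B$ consists of paths cut by bars into nonempty good pieces. Filter $B$ by the order on the underlying paths. In the associated graded complex, a bar is compulsory at each bad pair and optional at each good pair, and the differential deletes optional bars. The summand belonging to a path is thus a shifted tensor product of acyclic complexes $\mathbb F\xrightarrow{\cong}\mathbb F$, one for each good pair. Only paths with all pairs bad contribute homology, each giving one class in degree equal to its length.

Now filter $B$ by length alone. By the preceding paragraph, the graded piece of length $s$ has homology only in its top degree $s$. Let $K_s$ be its space of cycles in that degree. For fixed endpoints, $\dim K_s$ is the number of paths of length $s$ with all pairs bad.

Explicitly, $K_s\subset B_s$ consists of the combinations of $s$-fold tensors of arrows whose boundary has length at most $s-1$. Since $\partial^2=0$, we get $\partial K_s\subset K_{s-1}$. Equivalently, $K_s$ consists of the tensors that lie, at each adjacent position, in the span of the quadratic parts of the rewriting rules. This description shows that the two outer faces also preserve $\Gamma\otimes K\otimes N$.

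So $\Gamma\otimes K\otimes N$ is a subcomplex of $\Gamma\otimes B\otimes N$. Filtering by the length of the middle factor shows that the inclusion is a quasi-isomorphism. Hence $\Gamma\otimes K\otimes N$ is a projective resolution of $N$.

**Dualizing.** Applying $\operatorname{Hom}_\Gamma(-,\Omega^t\mathbb F)$ gives the dual of the degree $-t$ part of $K\otimes N$, which is finite-dimensional for each $s$. This dual is the span of the legal words of internal degree $t$, modulo the following relations: the dual of a good pair equals the sum of the duals of the bad pairs in whose rewriting it occurs.

These are the relations (2). For the last one, the coefficient of $Q^{a-1}Q^{b-1}$ in the expansion of $Q^{a+b-c-1}Q^{c-1}$ is

$$\binom{b-1-c}{b+c-a-1}=\binom{b-1-c}{a-2c}.$$

Each relation replaces a word by larger words, so the words with all pairs bad span. By the dimension count they form a basis. They are exactly the admissible monomials.

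Finally, the inner faces dualize the linear term $(s+1)Q^{s-m_i}$ of (1), giving $dR^a$. The last face dualizes the action on $N$, giving $dy_k$. The first face uses the action on $\Omega^t\mathbb F$, which is zero. This gives (3). ∎

## Appendix B. The other action of $Q^0$

**Proposition 4.** *Let $Q^0$ act on $\Omega\mathbb F$ as the identity. For $n\le4$ the Theorem still holds, with $v_0^3y_1$ replaced by the cocycle (8) below. For $n\ge5$ the group has strictly smaller dimension than in the Theorem.*

*Proof.* The first face in Appendix A now contributes, and the differential on $C$ becomes $\delta z=dz+R^1z$. The extra term is present in every cohomological degree, since the legality of $R^1z$ depends only on the internal degree.

By (2), $P$ is still a subcomplex. Lemma 2 also holds with the same proof: the extra term does not alter (6) for $j=1$, does not alter it for any $j$ once the $c_k$ vanish, and never involves $v_0$.

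Put $\rho_{l,j}=\sum_{j<k<l}R^{m_l-m_k+1}R^{m_k-m_j+1}$. The identity $d^2y_l=0$ gives $\rho_{l,j}y_j=0$. We claim that

$$z=\sum_{k=1}^{n+1}v_0v_{k-1}^2y_k+\sum_{1\le j<k\le n+1}v_{k-1}^2R^{m_k-m_j}y_j \tag{8}$$

is a $\delta$-cocycle. By (2), $R^av_{j-1}^2=\sum_{k>j}v_{k-1}^2R^{a+m_k-m_j}$. It follows that each sum in (8) contributes

$$\sum_{i=0}^n\sum_{j<k}v_iv_{k-1}^2R^{m_i+m_k-m_j}y_j$$

to the weight-one part of $\delta z$, so that part vanishes. The weight-two part is $\sum_{j<l}v_{l-1}^2\,\kappa(\rho_{l,j})\,y_j$, where $\kappa(R^aR^b)=R^{a-1}R^b+R^aR^{b-1}$.

By (2), a sum of legal words $R^aR^by_j$ vanishes exactly when the corresponding sum of $\mathrm{Sq}^a\mathrm{Sq}^b$ lies in the span of the admissible $\mathrm{Sq}^e\mathrm{Sq}^c$ with $0\le c<2^{j+1}$. The rule $\mathrm{Sq}^a\mapsto\mathrm{Sq}^{a-1}$ defines a derivation of the Steenrod algebra [K]. It preserves this span, because $\mathrm{Sq}^{2c-1}\mathrm{Sq}^c=0$. Hence $\kappa(\rho_{l,j})y_j=0$, which proves the claim. Consequently

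$$H^3(C,\delta)=\mathbb Fz\oplus H^3(P,\delta).$$

Filter $P$ by the index of $v_i$, which $d$ preserves and $R^1$ raises. This finite filtration gives a spectral sequence from $H^*(P,d)$, known by Lemma 3, to $H^*(P,\delta)$.

- For $n\le3$ we have $H^3(P,d)=0$.
- For $n=4$ the basis monomials in degree three involve $v_4$, so they are $\delta$-cocycles. The two basis classes in degree two lift to the $\delta$-cocycles $v_4R^{29}y_1$ and $v_3R^{13}y_1+v_4R^{25}y_2$, using $\rho_{4,1}y_1=0$. So no differential enters or leaves degree three.
- For $n\ge5$ the first differential sends $v_4R^{29}y_1$ to the class of
$$v_5R^{33}R^{29}y_1=v_5R^{49}R^{13}y_1+d(v_5R^{57}y_2),$$
using $\rho_{5,1}y_1=0$. This class is nonzero by Lemma 3, so the dimension in degree three drops. ∎
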